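\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\op}{\mathbin{\perp}}
\newcommand{\ang}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title[The minimal rank of P$n$U quadratic forms]{A short proof of the Oh--Yoon theorem on primitively $n$-universal quadratic forms over local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the ring of integers of a local field in which $2$ is a unit or a prime. Oh and Yoon found, for every $n$, the least rank of a quadratic form over $R$ that primitively represents every form of rank $n$. Their proof rests on the classification of $n$-universal forms, followed by a case analysis over $\z_2$. We give a short proof that uses neither. All upper bounds come from one explicit embedding, and the hardest lower bound comes from a parity argument in the dual lattice.
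\end{abstract}

\maketitle

\section{Introduction}

Every positive integer is a sum of four squares, by Lagrange's theorem, but $8$ is not a sum of four squares without a common factor. Thus a universal quadratic form need not be primitively universal, and in this example the obstruction is $2$-adic. This article concerns the number of variables needed for primitive universality over a local ring, when forms of rank $n$ are to be represented in place of numbers.

Throughout, $F$ is a nonarchimedean local field with $2\ne0$, $R$ is its valuation ring, and $\kp=\pi R$ is the maximal ideal. The ring $R$ is \emph{nondyadic} if $2$ is a unit and \emph{unramified dyadic} if $\kp=2R$. By a \emph{lattice} we mean a free $R$-module $L$ of finite rank with a nondegenerate symmetric bilinear form $B:L\times L\to R$. We write $Q(v)=B(v,v)$, and call $L$ \emph{even} if $Q(L)\subseteq 2R$. Sublattices are allowed to be degenerate, and a sublattice is \emph{primitive} if it is a direct summand as a module.

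A \emph{representation} $N\to L$ is a linear map preserving $Q$. It is \emph{primitive} if it is injective with primitive image, or equivalently, if the induced map $N/\kp N\to L/\kp L$ is injective. If every lattice of rank $n$ has a primitive representation into $L$, then $L$ is \emph{primitively $n$-universal}, abbreviated P$n$U. The least rank of such an $L$ is written $u^\ast_R(n)$. The same question can be asked for \emph{non-classically integral} lattices, where $B$ takes values in $F$ and one requires only $Q(L)\subseteq R$.

Primitive universality over $\z_p$ was studied by Budarina \cite{Bu}, and the case $n=1$ was settled by Earnest and Gunawardana \cite{EG1, EG2}. Without the primitivity condition, the $n$-universal lattices were classified by He, Hu and Xu \cite{HHX}, He and Hu \cite{HH}, and He \cite{He}. Building on this work, Oh and Yoon \cite{OY} proved the following.

\begin{thm}[Oh--Yoon]\label{thm:main}
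Suppose that $2$ is a unit or a prime in $R$, and let $n\ge1$.

\noindent\textup{(a)} If $R$ is nondyadic, then $u^\ast_R(n)=2n$.

\noindent\textup{(b)} The least rank of a non-classically integral lattice that primitively represents all non-classically integral lattices of rank $n$ is $2n$.

\noindent\textup{(c)} If $R$ is unramified dyadic and $R\ne\z_2$, then $u^\ast_R(n)=2n+1$ for $n\le2$, and $u^\ast_R(n)=2n$ for $n\ge3$.

\noindent\textup{(d)} If $R=\z_2$, then $u^\ast_R(n)=2n+1$ for $n\le4$, and $u^\ast_R(n)=2n$ for $n\ge5$.
\end{thm}

The proof in \cite{OY} is the only earlier one that we know of. Its hardest part is the lower bound in (d). The classification in \cite{HH}, which depends on O'Meara's representation theorem, leaves six candidates of rank $6$ and seven infinite families of rank $8$. The former are excluded using the classification in \cite{EG1}, and the latter by constructing suitable bases case by case.

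Our purpose is to prove all of Theorem~\ref{thm:main} from textbook facts. Lemma~\ref{lem:ext} gives every upper bound, with no decomposition of the represented lattice. It also gives $u^\ast_R(n+1)\le u^\ast_R(n)+2$, so that rank $2n$ has to be excluded only for $n=2$ and, over $\z_2$, for $n=4$. For $n=4$ the main new step is Lemma~\ref{lem:dual}: one test lattice, scaled to match the dual of $L$, forces the last Jordan component of $L$ to be improper. This replaces the lists of candidates.

We retain from \cite{OY} the use of the Witt index, the lattices that attain the minimal rank, and the values of the form $x^2-y^2$. Other sources are credited where they are used. The supplementary results of \cite{OY} that list all lattices of minimal rank in certain cases with $n\le3$ are not part of Theorem~\ref{thm:main} and are not treated here.

We identify a lattice with its Gram matrix. Thus $\ang{\alpha_1,\dots,\alpha_n}$ is a diagonal lattice, and $\det L$ is defined up to the square of a unit. Put
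\[
 \bbH=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
 \bbA=\begin{pmatrix}2&1\\1&2\rho\end{pmatrix}.
\]
The second lattice is used only for unramified dyadic $R$, and $\rho\in R$ is chosen so that $t^2+t+\rho$ has no root modulo $2$. For $\z_2$ we take $\rho=1$. We write $\alpha\bbH$ and $\alpha\bbA$ for the multiples of these matrices, and $\bbH^n$ for the orthogonal sum of $n$ copies of $\bbH$. The dual of $L$ is $L^\#=\{v\in FL: B(v,L)\subseteq R\}$.

The proof uses the following standard facts.
\begin{itemize}
\item[(F1)] A nondegenerate space over $F$ with an $n$-dimensional totally isotropic subspace has the hyperbolic space $F\bbH^n$ as an orthogonal summand. If $W\op U\cong W\op U'$ are nondegenerate spaces, then $U\cong U'$ \cite[\S42]{OM}.
\item[(F2)] A quadratic form has a nontrivial zero if it has at least three variables over a finite field \cite[Chapter~I, \S2]{Se}, or at least five variables over $F$ \cite[63:19]{OM}.
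\item[(F3)] A sublattice of unit determinant is an orthogonal summand \cite[82:15]{OM}. Every $\z_2$-lattice is an orthogonal sum of lattices $\ang{2^j\epsilon}$, $2^j\bbH$ and $2^j\bbA$, with $j\ge0$ and $\epsilon\in\z_2^\times$ \cite[Chapter~8, Lemma~4.1]{Ca}.
\item[(F4)] Over a field of characteristic two, the class of $\sum a_ib_i$ modulo the elements $t^2+t$ is an isometry invariant of the form $\sum(a_ix_i^2+x_iy_i+b_iy_i^2)$, called its Arf invariant \cite{Arf}.
\end{itemize}

\section{The space spanned by a P$n$U lattice}

This section gives the lower bound $u^\ast_R(n)\ge2n$ for every $R$. In \cite[Section~2]{OY} it is derived from a multivariable Hensel lemma. We need no quantitative estimate, so compactness suffices.

\begin{lem}\label{lem:witt}
If $L$ primitively represents every even lattice of rank $n$, then $\rank L\ge2n$. If equality holds, then $FL\cong F\bbH^n$.
\end{lem}

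\begin{proof}
Let $G$ be a Gram matrix of $L$, of size $m$. For each $j\ge0$ there is an $m\times n$ matrix $T_j$ over $R$, of rank $n$ modulo $\kp$, with $T_j^tGT_j=2\pi^jI_n$. As $R$ is compact, a subsequence converges to a matrix $T$. Then $T$ has rank $n$ modulo $\kp$ and $T^tGT=0$. Its columns span an $n$-dimensional totally isotropic subspace of $FL$, and (F1) applies.
\end{proof}

\section{Minimal rank in the nondyadic and the non-classically integral cases}

Here we prove parts (a) and (b) of Theorem~\ref{thm:main}, with $R$ still arbitrary. The next lemma is a relative form of the well-known embedding of an even lattice of rank $n$ into $\bbH^n$ (see, for example, \cite[Chapter~14]{Huy}). Special cases of it appear in \cite[Lemmas~5.2 and~6.6]{OY}.

\begin{lem}\label{lem:ext}
Let $N$ and $J$ be lattices with $\rank N=n$ and $Q(N)\subseteq Q(J)+2R$. If $J$ primitively represents a primitive sublattice $N_0\subseteq N$ of rank $n-s$, possibly zero or degenerate, then $\bbH^s\op J$ primitively represents $N$.
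\end{lem}

\begin{proof}
Take a basis $e_1,\dots,e_n$ of $N$ whose last $n-s$ vectors span $N_0$. Extend the given representation of $N_0$ to a linear map $\sigma:N\to J$ by choosing $\sigma e_i$, for $i\le s$, with $Q(\sigma e_i)\equiv Q(e_i)\pmod{2R}$. Put $c_{ij}=B(e_i,e_j)-B(\sigma e_i,\sigma e_j)$. Then $c_{ii}\in2R$ for all $i$, and $c_{ij}=0$ when $i,j>s$. Hence, for $x=\sum x_ie_i$,
\[
 Q(x)=2\sum_{i=1}^s x_i\,\ell_i(x)+Q(\sigma x),
 \qquad\text{where}\quad
 \ell_i(x)=\frac{c_{ii}}2x_i+\sum_{j>i}c_{ij}x_j\in R.
\]
This says that
\[
 x\longmapsto\bigl(x_1,\ell_1(x),\dots,x_s,\ell_s(x),\sigma x\bigr)
\]
is a representation $N\to\bbH^s\op J$. Suppose that the image of $x$ vanishes modulo $\kp$. Then $x_1,\dots,x_s\in\kp$, so $x\in N_0+\kp N$. Since $\sigma x\in\kp J$ and $\sigma$ is primitive on $N_0$, we get $x\in\kp N$. So the representation is primitive.
\end{proof}

\begin{cor}\label{cor:ext}
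\textup{(a)} The lattice $\bbH^n$ primitively represents every even lattice of rank $n$.

\noindent\textup{(b)} If $L$ is primitively $n$-universal, then $\bbH\op L$ is primitively $(n+1)$-universal. Hence $u^\ast_R(n+1)\le u^\ast_R(n)+2$.
\end{cor}

\begin{proof}
For (a), take $J=N_0=0$ in Lemma~\ref{lem:ext}. For (b), let $N$ have rank $n+1$ and choose $v\in N$ with $Q(v)\ne0$. Then $N_0=\{x\in N:B(x,v)=0\}$ is primitive and nondegenerate of rank $n$, so $L$ represents it primitively. Moreover $Q(L)=R$, because $L$ represents $\ang{\alpha,1,\dots,1}$ for every nonzero $\alpha\in R$. Apply the lemma with $J=L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a), (b)}]
By Lemma~\ref{lem:witt} and Corollary~\ref{cor:ext}(a), the least rank of an even lattice that primitively represents all even lattices of rank $n$ is $2n$. If $R$ is nondyadic, every lattice is even, which gives (a). For any $R$, doubling the form is a bijection from non-classically integral lattices to even lattices, and it preserves primitive representations. This gives (b).
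\end{proof}

\section{Minimal rank over unramified dyadic rings other than $\z_2$}

In this section $R$ is unramified dyadic, and the goal is Theorem~\ref{thm:main}(c). We allow $R=\z_2$ unless the contrary is stated, since the results are needed again in the next section. The residue field $R/2R$ is finite of characteristic two, so all its elements are squares. It has at least four elements if $R\ne\z_2$. The first lemma is contained in \cite[Lemma~5.1]{OY}, and we include its proof.

\begin{lem}\label{lem:diff}
\textup{(a)} If $x,y\in R$, then $x^2-y^2\notin2R^\times$.

\noindent\textup{(b)} The values of $\ang{1,-1}$ on primitive vectors include $0$ and all units. If $R\ne\z_2$, they include all of $4R$.
\end{lem}

\begin{proof}
(a) The factors $x+y$ and $x-y$ are both units or both in $2R$.

(b) The vector $(1,1)$ gives $0$. For $\alpha\in R$ and $t\in R^\times$, the vector
\[
 v=t^{-1}(\alpha+t^2,\ \alpha-t^2)
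\]
has $Q(v)=4\alpha$. If $\alpha$ is a unit, choose $t$ with $t^2\equiv\alpha\pmod2$. Then $v/2$ is integral and has the unit value $\alpha$, so it is primitive. If $R\ne\z_2$, then for any $\alpha$ we can choose $t$ with $t^2\not\equiv\alpha\pmod 2$, and then $v$ is primitive.
\end{proof}

\begin{prop}\label{prop:upper}
\textup{(a)} The lattice $\bbH^n\op\ang1$ is primitively $n$-universal. Hence $2n\le u^\ast_R(n)\le2n+1$.

\noindent\textup{(b)} The lattice $\bbH^{n-1}\op\ang{1,-1}$ is primitively $n$-universal if $n\ge5$, or if $n\ge3$ and $R\ne\z_2$. In these cases $u^\ast_R(n)=2n$.
\end{prop}

\begin{proof}
Both $J=\ang1$ and $J=\ang{1,-1}$ satisfy $Q(J)+2R=R$. So (a) follows from Lemma~\ref{lem:ext} with $N_0=0$, together with Lemma~\ref{lem:witt}.

For (b), let $N$ have rank $n$. By Lemma~\ref{lem:ext} with $N_0=Rv$, it is enough to find a primitive $v\in N$ such that $Q(v)$ is one of the values in Lemma~\ref{lem:diff}(b). If $n\ge5$, then (F2) gives a primitive $v$ with $Q(v)=0$. Let $n\ge3$ and $R\ne\z_2$. If $N$ is not even, take $v$ with $Q(v)\in R^\times$. If $N$ is even, then $Q/2$ has a nontrivial zero modulo $2$ by (F2), which is to say that $Q(v)\in4R$ for some primitive $v$.
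\end{proof}

We turn to the lower bounds. The following lemma will be applied with $n=2$ and with $n=4$.

\begin{lem}\label{lem:K}
Let $n=2r$, and let $L$ be a primitively $n$-universal lattice of rank $2n$. Then $L\cong\bbH^r\op K$, where $K$ has rank $n$, $(-1)^r\det K$ is a square in $R$, and $Q(K)$ meets both $R^\times$ and $2R^\times$.
\end{lem}

\begin{proof}
Since $L$ represents $\bbH^r$, we may write $L=\bbH^r\op K$ by (F3). By Lemma~\ref{lem:witt}, $FL\cong F\bbH^{2r}$. So $\det L=(-1)^r\det K$ is a square in $F$, and hence in $R$. As $1\in Q(L)$ and $\bbH^r$ is even, $Q(K)$ contains a unit.

Suppose that $Q(K)$ does not meet $2R^\times$. Take a representation
\[
 N=\bbH^{r-1}\op\bbA\longrightarrow\bbH^r\op K,\qquad x\longmapsto(\sigma x,\tau x).
\]
The value $Q(\tau x)=Q(x)-Q(\sigma x)$ lies in $2R$, and therefore in $4R$. So $\sigma$ induces a linear map from $N/2N$ to the reduction of $\bbH^r$ that preserves the quadratic form $Q/2\bmod 2$. It also preserves the polar form $B\bmod2$, which is nondegenerate on $N/2N$. It is thus injective, and hence an isometry, as both spaces have dimension $2r$. But their Arf invariants are the classes of $\rho$ and of $0$, which differ. This contradicts (F4).
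\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(c)}]
Suppose that some lattice of rank $4$ is primitively $2$-universal, and let $K$ be the binary lattice of Lemma~\ref{lem:K}. It represents a unit $\epsilon$, and $-\det K$ is a square. So $K\cong\ang{\epsilon,-\epsilon\gamma^2}$ for some $\gamma\in R$, by (F3). By Lemma~\ref{lem:diff}(a), $Q(K)$ does not meet $2R^\times$, contrary to Lemma~\ref{lem:K}. Hence $u^\ast_R(2)\ge5$, and $u^\ast_R(1)\ge3$ by Corollary~\ref{cor:ext}(b). Proposition~\ref{prop:upper} gives the rest.
\end{proof}

\section{Minimal rank over $\z_2$}

It remains to prove Theorem~\ref{thm:main}(d), and the point is to exclude rank $8$ for $n=4$. Put $\nu(x,y)=x^2-xy+y^2$. This form is odd on every primitive vector of $\z_2^2$, so $\ord_2\nu(x,y)=2\min(\ord_2x,\ord_2y)$ on $\q_2^2$. In particular, nonzero values $\nu(c)$ and $2\nu(d)$ have orders of opposite parity. Hence, for $c,d\in\q_2^2$,
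\begin{equation}\label{eq:int}
 \nu(c)+2\nu(d)\in\z_2\quad\Longrightarrow\quad c,d\in\z_2^2.
\end{equation}
Also, for $a,a'\in\z_2^2$,
\begin{equation}\label{eq:polar}
 \nu(a+a')-\nu(a)-\nu(a')\equiv\det(a,a')\pmod2.
\end{equation}

Oh and Yoon showed that $\bbH^3\op\ang{1,-1}$ does not primitively represent $\bbA\op2\bbA$ \cite[proof of Theorem~6.5]{OY}. The next lemma turns a rescaling of this test lattice into a general obstruction. Its proof is a variant of the familiar gluing argument, which compares a primitive sublattice of a unimodular lattice with its orthogonal complement \cite[\S1]{Ni}.

\begin{lem}\label{lem:dual}
Let $L$ be a $\z_2$-lattice with $\q_2L\cong\q_2\bbH^4$, and let $k\ge0$ be an integer with $2^kB(L^\#,L^\#)\subseteq\z_2$. If $L$ primitively represents $2^{k+1}\bbA\op2^k\bbA$, then $2^kQ(L^\#)\subseteq2\z_2$.
\end{lem}

\begin{proof}
Let $e_1,\dots,e_4$ be part of a basis of $L$, with Gram matrix $2^{k+1}\bbA\op2^k\bbA$, and let $W$ be their span in $V=\q_2L$. For $v\in V$ put
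\[
 a_v=\bigl(B(v,e_1),B(v,e_2)\bigr),\qquad b_v=\bigl(B(v,e_3),B(v,e_4)\bigr).
\]
These are the coordinates of the orthogonal projection of $v$ to $W$, in the basis dual to $e_1,\dots,e_4$. The dual basis has the inverse Gram matrix, and the matrix $\bbA^{-1}=\frac13\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$ defines the form $\frac23\nu$. So $3\cdot2^kQ(v)=\nu(a_v)+2\nu(b_v)$ for $v\in W$.

The space $(W,Q)\op(W,-Q)$ is hyperbolic, since its diagonal is totally isotropic. As $V=W\op W^\perp$ is also hyperbolic, (F1) gives $W^\perp\cong(W,-Q)$. Hence there are $c_v,d_v\in\q_2^2$, depending linearly on $v$, such that
\begin{equation}\label{eq:Q}
 3\cdot2^kQ(v)=\nu(a_v)+2\nu(b_v)-\nu(c_v)-2\nu(d_v)\qquad(v\in V).
\end{equation}

If $v\in L^\#$, then $a_v$, $b_v$ and $2^kQ(v)$ are integral, so $c_v$ and $d_v$ are integral by \eqref{eq:int}. Now polarize \eqref{eq:Q} at $v,w\in L^\#$. The left side becomes $3\cdot2^{k+1}B(v,w)\in2\z_2$, so \eqref{eq:polar} gives
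\begin{equation}\label{eq:det}
 \det(a_v,a_w)\equiv\det(c_v,c_w)\pmod2\qquad(v,w\in L^\#).
\end{equation}
Since $e_1,e_2$ belong to a basis of $L$, there are $w_1,w_2\in L^\#$ with $a_{w_1}=(1,0)$ and $a_{w_2}=(0,1)$. By \eqref{eq:det}, the vectors $c_{w_1},c_{w_2}$ also form a basis of $\z_2^2$. Taking $w=w_1$ and $w=w_2$ in \eqref{eq:det}, we see that for $v\in L^\#$,
\[
 a_v\equiv0\pmod2\quad\Longleftrightarrow\quad c_v\equiv0\pmod2.
\]
As $\nu$ is odd exactly on the primitive vectors, $\nu(a_v)\equiv\nu(c_v)\pmod2$. By \eqref{eq:Q}, $2^kQ(v)$ is even.
\end{proof}

\begin{thm}\label{thm:eight}
A primitively $4$-universal $\z_2$-lattice cannot have rank $8$.
\end{thm}

\begin{proof}
Suppose that $L$ is such a lattice. Then $\q_2L\cong\q_2\bbH^4$ by Lemma~\ref{lem:witt}. Write $L=\bbH^2\op K$ as in Lemma~\ref{lem:K}. Decompose $K$ as in (F3), and let $k$ be the largest exponent $j$ that occurs. Inverting the Gram matrix of $L$ block by block shows that $2^kB(L^\#,L^\#)\subseteq\z_2$. A summand $\ang{2^k\epsilon}$ would give a vector $v\in L^\#$ with $2^kQ(v)=\epsilon^{-1}$, which Lemma~\ref{lem:dual} forbids. So one of the summands of $K$ is $2^kE$, with $E=\bbH$ or $\bbA$.

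Since $K$ is not even, another of its summands is $\ang\epsilon$ with $\epsilon$ a unit. As no summand of rank one has exponent $k$, this forces $k\ge1$. Now $K$ has rank $4$, so
\[
 K\cong\ang{\epsilon,-\epsilon\delta}\op2^kE\qquad\text{for some }\delta\in\z_2.
\]
Because $\det K$ is a square, $-\delta\det E=\gamma^2$ for some $\gamma\in\z_2$. Here $\det E$ is $-1$ or $3$, so $\delta\equiv\gamma^2\pmod4$. All values of $2^kE$ lie in $4\z_2$, and hence every value of $K$ is congruent modulo $4$ to some $\epsilon(x^2-\gamma^2y^2)$. By Lemma~\ref{lem:diff}(a), $Q(K)$ does not meet $2\z_2^\times$. This contradicts Lemma~\ref{lem:K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(d)}]
Lemma~\ref{lem:witt} and Theorem~\ref{thm:eight} give $u^\ast_{\z_2}(4)\ge9$. By Corollary~\ref{cor:ext}(b), $u^\ast_{\z_2}(n)\ge9-2(4-n)=2n+1$ for all $n\le4$. Proposition~\ref{prop:upper} gives equality for these $n$, and $u^\ast_{\z_2}(n)=2n$ for $n\ge5$.
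\end{proof}

\begin{rmk}
Lemma~\ref{lem:ext} also applies to ramified dyadic rings $R$, for which \cite{OY} does not determine the minimal rank. Our proof of Theorem~\ref{thm:main}(b) holds for them unchanged. Moreover, $u^\ast_R(n)=2n$ for all $n\ge7$. To see this, let $J=\ang{1,-1,\pi,-\pi}$. The classes of the elements $x^2+\pi y^2$ form an additive subgroup of $R/2R$. It contains $t^2\pi^j$ for all $t\in R$ and $j\ge0$, so it is all of $R/2R$, and $Q(J)+2R=R$. By (F1) and (F2), a lattice of rank $n\ge7$ has a primitive totally isotropic sublattice of rank $2$, and $J$ visibly has one too. Hence $\bbH^{n-2}\op J$ is primitively $n$-universal.
\end{rmk}

\end{document}
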